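# Group categories by descent from free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quinn classified group-categories over a commutative ring in two ways: by cohomology classes of Eilenberg–MacLane spaces, and by lists of roots of unity. This paper gives a short proof of both forms of the classification. When the underlying group is free abelian the problem reduces to bilinear algebra. One diagram chase then carries the answer to every abelian group, for categories and for cohomology classes alike. No loop-space theory, coherence theorem or iterated bar construction is used, and no cohomology of a finite group has to be computed.

## 1 Introduction

A monoidal category whose simple objects are invertible is governed by very little data. Quinn [Q] calls these "group-categories" and uses them as test cases for topological field theory. His main theorem, which extends work of Fröhlich and Kerler [FK], is their classification. It has a cohomological form [Q, 2.3] and a numerical form [Q, 2.5.1–2]. With $G$ the group of simple objects, $A$ the units of the ground ring, and $B^d_G=K(G,d)$, the outcome is:

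| $d$ | structure | classified by | equivalently |
|---|---|---|---|
| $1$ | monoidal | $H^3(B_G;A)$ | associators modulo rescaling |
| $2$ | braided | $H^4(B^2_G;A)$ | quadratic forms $G\to A$ |
| $\ge3$ | symmetric | $H^{d+2}(B^d_G;A)$ | homomorphisms $G/2G\to A$ |

Quinn obtains the cohomological form from recognition theorems for loop spaces, and again from the cells of iterated bar constructions. His numerical form comes from an algorithm that sorts tensor words.

The other standard route goes through the abelian 3-cocycles of Eilenberg and MacLane [EM], which Joyal and Street [JS1, JS2] interpreted as braided categories. The hard point is that classes of these cocycles correspond to quadratic forms. The usual proof computes the cyclic cases, analyzes direct sums, invokes the structure theorem for finitely generated groups, and passes to a limit using homology. The bar construction is then needed to reach $B^d_G$.

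Galindo [G] gives a recent elementary treatment along these lines, and a history that includes the outline in [JS1]. Injectivity on that route requires that a class on $G_1\oplus G_2$ be determined by its two restrictions and a cross term. This needs an argument beyond the direct sum lemma in the arXiv version of [G], which only constructs classes. Braunling [B] gives a direct proof of surjectivity and leaves injectivity to the classical argument. Finite groups over algebraically closed fields of characteristic zero are treated in [DGNO, Appendix D] and [EGNO, 8.4].

Here all these reductions are replaced by one lemma (3.1.1), which says that it is enough to consider free abelian groups. For these the associator can be removed and the braiding becomes a bilinear form (3.2). The same lemma computes the cohomology of $B^d_G$ (3.3), so categories never have to be compared with cells. Section 2 states the theorem, section 3 proves the cohomological form, and section 4 deduces the numerical form. Section 5 is an application to Quinn's normalization problem. His construction of field theories is not revisited.

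The results are known, and so are the tools. The translation into cocycles (2.3) is due to Sinh [S] and Joyal–Street. The chase in 3.1 is cohomological descent in low degrees, and simplicial resolutions are a standard way to study $B^d_G$ [DP, Bre]. The closest precedent is Deligne's use of free covers for strictly commutative Picard categories [D, 1.4], which in effect treats the zero quadratic form. The invariant in 3.3 goes back to Whitehead [W], and the verification in section 4 follows [B]. The contribution here is the observation that a single descent argument gives existence and uniqueness, on both the categorical and the topological side.

## 2 Group-categories

### 2.1 Definitions

Fix a commutative ring $R$ and put $A=\operatorname{units}(R)$. A *group-category* is an additive $R$-linear monoidal category with $R$-bilinear product and $\operatorname{End}(1)=R$, together with a class of *simple* objects such that:

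1. every object is a finite sum of simple objects;
2. morphisms between nonisomorphic simple objects are zero; and
3. the isomorphism classes of simple objects form a group $G$ under the product, with identity the class of $1$.

Simple objects are invertible, so each has endomorphism ring $R$. *Equivalences* are $R$-linear, monoidal (braided, if there is a braiding), and induce the identity on $G$. We write $G$ additively, even when it is not commutative. We also write $A$ additively, except in 2.2(5), 2.2.1 and section 5.

A function $q\colon G\to A$ on an abelian group is a *quadratic form* if $q(-x)=q(x)$ and
$$b(x,y)=q(x+y)-q(x)-q(y)$$
is bilinear. Let $Q(G)$ be the group of these. The subgroup $Q_0(G)$ of forms with $b=0$ is $\operatorname{Hom}(G/2G,A)$.

We have $b(x,x)=-b(x,-x)=2q(x)$, and so $q(nx)=n^2q(x)$ by induction. Suppose $F$ is free abelian with ordered basis $e_i$, and put $\sigma_i=q(e_i)$ and $\sigma_{ij}=b(e_i,e_j)$. Expanding a form on $F$ in this basis gives
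$$q(u)=B(u,u),\qquad\text{where}\quad B(u,v)=\sum_i u_iv_i\,\sigma_i+\sum_{i<j}u_iv_j\,\sigma_{ij}.\tag{2.1.1}$$
Conversely any $\sigma_i,\sigma_{ij}\in A$ define a quadratic form on $F$ by this formula.

### 2.2 The classification

In a braided group-category, the braiding of a simple object of class $x$ with itself is multiplication by a unit. Denote this unit by $q(x)$.

**Theorem** (Quinn). *Let $G$ be a group, abelian except in (1). Consider group-categories over $R$ with underlying group $G$, up to equivalence.*

1. *The monoidal ones correspond to $H^3(B_G;A)$.*
2. *The braided ones correspond to $Q(G)$, by the invariant $q$, and to $H^4(B^2_G;A)$.*
3. *The symmetric ones correspond to $Q_0(G)$, and to $H^{d+2}(B^d_G;A)$ for each $d\ge3$.*
4. *Every braided one is tortile, with twist $q$. Its balancings are exactly $q+\chi$ with $\chi\in\operatorname{Hom}(G,A)$.*
5. *Suppose $G=\bigoplus_i\mathbb Z/n_i\mathbb Z$, with ordered generators $g_i$. Then the braided ones correspond to families of units $\sigma_i$ and $\sigma_{ij}$ $(i<j)$ with*
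$$\sigma_i^{2n_i}=1,\qquad \sigma_i^{n_i}=1\ \text{ for odd }n_i,\qquad \sigma_{ij}^{n_i}=\sigma_{ij}^{n_j}=1 .$$
*Here $\sigma_i$ is the braiding of $g_i$ with itself, and $\sigma_{ij}$ is the double braiding of $g_i$ and $g_j$. The category is symmetric exactly when all $\sigma_i^2=\sigma_{ij}=1$. In coordinates $0\le x_i<n_i$, it is represented by the associator and braiding*
$$h(x,y,z)=\prod_{i:\ y_i+z_i\ge n_i}\sigma_i^{\,n_ix_i},\qquad c(x,y)=\prod_i\sigma_i^{\,x_iy_i}\prod_{i<j}\sigma_{ij}^{\,x_iy_j}.$$

In (5) there may be infinitely many summands, and $n_i=0$ is allowed, with $x_i$ then any integer. In (2) the twist is not part of the data being classified; it is accounted for by (4). By Postnikov theory, the cohomology groups in (1)–(3) also classify simple spaces whose only homotopy groups are $\pi_d=G$ and $\pi_{d+1}=A$.

**2.2.1 Example.** For $G=\{0,g\}$ there is one braided category for each $\sigma\in R$ with $\sigma^4=1$. The associator is $h(g,g,g)=\sigma^2$, so it is trivial exactly when the category is symmetric.

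### 2.3 Cocycles

Choose a simple object $X_x$ in each class, with $X_0=1$. Choose isomorphisms $m_{x,y}\colon X_x\otimes X_y\to X_{x+y}$, using the unit constraints when $x$ or $y$ is $0$. The functor $V\mapsto(\operatorname{Hom}(X_x,V))_x$ is an equivalence with the category $R[G]$ of $G$-graded free modules of finite total rank, and the $m_{x,y}$ identify the two products.

Natural transformations of multilinear functors on $R[G]$ are freely determined by their values on simple objects. The associator $(XY)Z\to X(YZ)$ therefore becomes a function $h\colon G^3\to A$, and a braiding becomes a function $c\colon G^2\to A$. The pentagon and the two hexagons read
$$h(x,y,z)-h(w+x,y,z)+h(w,x+y,z)-h(w,x,y+z)+h(w,x,y)=0,\tag{P}$$
$$h(x,y,z)-h(y,x,z)+h(y,z,x)=c(x,y)+c(x,z)-c(x,y+z),\tag{H1}$$
$$h(x,y,z)-h(x,z,y)+h(z,x,y)=c(x+y,z)-c(x,z)-c(y,z).\tag{H2}$$
The triangle axiom says $h(x,0,y)=0$. With the equations above it makes $h$ and $c$ *normalized*, that is, zero whenever an argument is zero. Conversely, every normalized solution defines a structure on $R[G]$.

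Rescaling the $m_{x,y}$ by a normalized function $k\colon G^2\to A$ adds to $(h,c)$ the pair
$$\delta k=\bigl(\,k(y,z)-k(x+y,z)+k(x,y+z)-k(x,y),\ \ k(y,x)-k(x,y)\,\bigr).$$
An equivalence carries one system of choices to another with the same $(h,c)$. Thus equivalence classes of braided group-categories are the normalized solutions $(h,c)$ modulo the pairs $\delta k$. Call this group $H(G)$.

Without a braiding only $h$ and (P) remain. These are the normalized bar cocycles of $G$ modulo coboundaries, which proves part (1).

## 3 Descent from free groups

### 3.1 The descent lemma

Consider a complex of abelian groups
$$C^1(G)\xrightarrow{\ \delta\ }C^2(G)\xrightarrow{\ \delta\ }C^3(G)\xrightarrow{\ \delta\ }C^4(G)$$
depending contravariantly on an abelian group $G$. Let $\mathcal H(G)$ be its cohomology at $C^3$. Suppose given a natural homomorphism $\operatorname{tr}$ from $\mathcal H(G)$ to the group of functions $G\to A$. Let $\mathcal Q$ stand for either $Q$ or $Q_0$.

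**3.1.1 Lemma.** *Suppose that:*

* *(a) each $C^n$ extends to a functor on pointed sets, where $G$ has basepoint $0$ (the differential need only commute with homomorphisms);*
* *(b) for free abelian $F$, the kernel of $\delta$ on $C^1(F)$ is naturally $\operatorname{Hom}(F,A)$, and the complex is exact at $C^2(F)$; and*
* *(c) for free abelian $F$, $\operatorname{tr}$ is an isomorphism $\mathcal H(F)\to\mathcal Q(F)$.*

*Then $\operatorname{tr}$ is an isomorphism $\mathcal H(G)\to\mathcal Q(G)$ for every abelian group $G$.*

**Proof.** Choose a surjection $\pi\colon F_0\to G$ with $F_0$ free abelian, and let $K$ be its kernel. Put $F_{-1}=G$ and
$$F_p=\{(u_0,\dots,u_p)\in F_0^{\,p+1}:\ \pi u_0=\dots=\pi u_p\}.$$
For $p\ge0$ this is a subgroup of a free abelian group, and so is free. Let $D$ be the alternating sum of the pullbacks along the maps $F_{p+1}\to F_p$ that omit a coordinate, with $D=\pi^*$ when $p=-1$. Then $D^2=0$ and $D\delta=\delta D$. We need two facts.

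(i) *The sequence $0\to C^n(G)\to C^n(F_0)\to C^n(F_1)\to\cdots$ is exact.* Choose a set-theoretic section $s$ of $\pi$ with $s(0)=0$. By (a) we may pull back along $s$ and along the maps $(u_0,\dots,u_p)\mapsto(s\pi u_0,u_0,\dots,u_p)$. These pullbacks form a contracting homotopy.

(ii) *The complex $\operatorname{Hom}(F_\bullet,A)$ is exact in degrees $\ge2$.* The chain complex $(F_p)_{p\ge0}$ has the subcomplex $(K^{p+1})_{p\ge0}$, which is contracted by prefixing $0$. The quotient is $G\xleftarrow{0}G\xleftarrow{1}G\xleftarrow{0}\cdots$. So $F_\bullet$ is a free resolution of $G$, and (ii) says that $\operatorname{Ext}^p_{\mathbb Z}(G,A)=0$ for $p\ge2$.

Now let $p=-1$ or $0$, and suppose $\omega\in C^3(F_p)$ satisfies $D\omega=\delta k$. We claim that
$$D(\omega-\delta k')=0\quad\text{for some }k'\in C^2(F_p).\tag{$*$}$$
Since $\delta Dk=D^2\omega=0$, (b) gives $Dk=\delta l$ with $l\in C^1(F_{p+2})$. Since $\delta Dl=D^2k=0$, the element $Dl$ lies in $\operatorname{Hom}(F_{p+3},A)$, and it is killed by $D$. By (ii) we can subtract a homomorphism from $l$, leaving $\delta l$ unchanged, so that $Dl=0$. By (i), $l=Dj$. Then $D(k-\delta j)=0$, so (i) gives $k-\delta j=Dk'$. Applying $\delta$ yields $D\omega=D\delta k'$, which is $(*)$.

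A function $q$ on $G$ lies in $\mathcal Q(G)$ if and only if $q\pi$ lies in $\mathcal Q(F_0)$. So by (c), $\operatorname{tr}$ maps $\mathcal H(G)$ into $\mathcal Q(G)$.

Suppose a cocycle $\omega$ on $G$ has trace zero. Then $D\omega$ is a coboundary by (c). By $(*)$ with $p=-1$ and the injectivity in (i), $\omega=\delta k'$. So $\operatorname{tr}$ is injective.

Suppose $q\in\mathcal Q(G)$. By (c) there is a cocycle $\omega$ on $F_0$ with trace $q\pi$. The trace of $D\omega$ is $D(q\pi)=0$, so $D\omega$ is a coboundary, again by (c). By $(*)$ with $p=0$ and (i), $\omega-\delta k'=\pi^*\omega'$ for some $\omega'\in C^3(G)$. Since $\pi^*$ is injective on $C^4$, $\omega'$ is a cocycle. Its trace is $q$. ∎

### 3.2 Braided categories

**Proposition.** *The trace $(h,c)\mapsto q$, where $q(x)=c(x,x)$, is an isomorphism $H(G)\to Q(G)$. Moreover $b(x,y)=c(x,y)+c(y,x)$.*

We use the homology of a torus [Bro, V.5–6]. If $F$ is free abelian then $H_n(F;\mathbb Z)=\Lambda^nF$. The element $x\wedge y\wedge z$ is represented by the alternating sum of the six permutations of $[x|y|z]$, which is a cube cut into six simplices. Since $H_2(F)$ is free, the universal coefficient theorem shows that a 3-cocycle on $F$ is a coboundary if its alternating sum vanishes.

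**Proof.** We apply 3.1.1. Let $C^1$ and $C^2$ be the normalized functions of one and two variables, and $C^3$ the normalized pairs $(h,c)$. Let $C^4$ consist of all triples of functions of four, three and three variables. The first differential is $\delta j(x,y)=j(x)+j(y)-j(x+y)$, and the second is given in 2.3. The third records the differences between the two sides of (P), (H1) and (H2). The cohomology at $C^3$ is $H(G)$, the trace vanishes on each $\delta k$, and (a) is clear.

Let $F$ be free. The kernel of $\delta$ on $C^1$ is $\operatorname{Hom}(F,A)$. If $\delta k=0$ then $k$ is a symmetric 2-cocycle, so it defines an abelian extension of $F$ by $A$. This splits, so $k=\delta j$. This proves (b).

For (c), let $(h,c)$ be a cocycle on $F$. Subtract from (H1) the same equation with $y$ and $z$ exchanged. The right side cancels, and the left side becomes the alternating sum of $h$. So $h$ is a coboundary, and after subtracting some $\delta k$ we may assume $h=0$. The equations then say exactly that $c$ is bilinear. Hence the trace is a quadratic form, and by (2.1.1) every quadratic form occurs.

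If the trace is zero then $c$ is alternating. Let $k$ be the bilinear form with $k(e_i,e_j)=-c(e_i,e_j)$ for $i<j$, and zero on the other pairs of basis elements. Then $\delta k=(0,c)$. This proves (c), and the lemma applies.

The identity $b(x,y)=c(x,y)+c(y,x)$ can be checked after pulling back to a free group and subtracting a coboundary. Then $c$ is bilinear and the identity is immediate. ∎

Thus braided group-categories correspond to $Q(G)$. The double braiding is $b$, so the symmetric ones correspond to $Q_0(G)$.

A balancing is a natural automorphism of the identity functor whose failure to be monoidal is the double braiding. This amounts to a function $\theta\colon G\to A$ with
$$\theta(x+y)-\theta(x)-\theta(y)=b(x,y).$$
One solution is $q$, and the others differ from it by homomorphisms. Duals exist because simple objects are invertible, and the twist $q$ respects them because $q(-x)=q(x)$. This proves part (4). (In [Q] "tortile" means balanced. If every twist is required to respect duals, the allowed $\chi$ are those with $2\chi=0$.)

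### 3.3 Classifying spaces

For $d\ge2$ let $P_d=S^d\cup_\eta e^{d+2}$ be the $(d-2)$-fold suspension of $CP^2$. Homotopy classes of maps $P_d\to B^d_G$ correspond to $H^d(P_d;G)=G$. Let $f_x$ be the map corresponding to $x$. Define the trace of $\kappa\in H^{d+2}(B^d_G;A)$ by
$$(\operatorname{tr}\kappa)(x)=\langle\kappa,\ f_{x*}[P_d]\rangle .$$
This is natural in $G$.

**Proposition.** *The trace is an isomorphism $H^4(B^2_G;A)\to Q(G)$. For $d\ge3$ it is an isomorphism $H^{d+2}(B^d_G;A)\to Q_0(G)$.*

**Proof.** Use the standard simplicial model of $B^d_G$, whose $n$-simplices are the normalized $G$-valued $d$-cocycles on $\Delta^n$ [M, §23]. Such a cocycle is freely determined by its values on the $d$-faces containing the first vertex. So the set of $n$-simplices is naturally $G^{\binom nd}$.

Let $C^i(G)$ be the $A$-valued functions on $(d+i-1)$-simplices that vanish on the zero simplex. These satisfy (a) of 3.1.1. They belong to the reduced cochain complex, which is zero below degree $d$. So the cohomology groups at $C^1$, $C^2$ and $C^3$ are $H^d=\operatorname{Hom}(G,A)$, $H^{d+1}$ and $H^{d+2}$. It remains to show, for $F$ free with basis $e_i$, that $H^{d+1}(B^d_F;A)=0$ and that (c) holds.

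Suppose $d=2$. Then $B^2_F$ is a weak product of copies of $CP^\infty$. It has only even cells, so $H^3=0$. A class in $H^4$ is an arbitrary choice of values $\sigma_i$ on the cycles $CP^2_i$, and $\sigma_{ij}$ on the cycles $S^2_i\times S^2_j$ for $i<j$. Let $t_i$ be the degree 2 generator of the $i$-th factor. The classes $t_i^2$ and $t_it_j$ are dual to these cycles, and $f_u^*t_i$ is $u_i$ times the generator of $H^2(CP^2)$. Therefore the trace is
$$u\mapsto\sum_i u_i^2\,\sigma_i+\sum_{i<j}u_iu_j\,\sigma_{ij},$$
and (c) is (2.1.1).

Suppose $d\ge3$. Let $W=\bigvee_iS^d\subset B^d_F$ represent the basis. The pair $(B^d_F,W)$ is $(d+1)$-connected. The relative Hurewicz theorem gives $H_{d+1}(B^d_F)=0$ and
$$H_{d+2}(B^d_F)\cong H_{d+2}(B^d_F,W)\cong\pi_{d+2}(B^d_F,W)\cong\pi_{d+1}(W).$$
Under this isomorphism $f_{u*}[P_d]$ goes to $u\circ\eta$. Since $d\ge3$, the last group is $\bigoplus_i\pi_{d+1}(S^d)=F/2F$. Since $\eta$ is a suspension, $u\circ\eta$ is additive in $u$, and so equals $u$ mod $2$. Universal coefficients now give $H^{d+1}=0$, and show that the trace identifies $H^{d+2}$ with $\operatorname{Hom}(F/2F,A)$. ∎

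Matching categories with cohomology classes of the same trace completes parts (2) and (3).

## 4 Numerical presentations

It remains to prove part (5). Write $G=F/K$, where $F$ has basis $e_i$ and $K$ is spanned by the $n_ie_i$.

The form on $F$ given by (2.1.1) comes from $G$ exactly when $q(n_ie_i)=0$ and $b(n_ie_i,e_j)=0$ for all $i,j$. These conditions are
$$n_i^2\sigma_i=2n_i\sigma_i=0,\qquad n_i\sigma_{ij}=n_j\sigma_{ij}=0 .$$
Since $\gcd(n^2,2n)$ is $n$ for odd $n$ and $2n$ for even $n$, they are the conditions in the theorem. Also $b=0$ exactly when all $2\sigma_i=\sigma_{ij}=0$. By 3.2 this gives the parametrization and the criterion for symmetry.

For the formula, note that the conditions give
$$B(K,K)=0,\qquad B(u,v)=-B(v,u)\quad\text{for }u\in F,\ v\in K.$$
Let $\tilde x\in F$ be the lift of $x$ with coordinates $x_i$. Let $r(y,z)=\tilde y+\tilde z-\widetilde{y+z}\in K$ be the carry, and put
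$$h(x,y,z)=B(\tilde x,r(y,z)),\qquad c(x,y)=B(\tilde x,\tilde y).$$
The carry is the sum of the $n_ie_i$ with $y_i+z_i\ge n_i$. So these are the functions in the theorem, written additively. They are normalized.

Since $h$ is symmetric in its last two arguments, (H1) and (H2) reduce to
$$h(x,y,z)=B(\tilde x,r(y,z))\qquad\text{and}\qquad h(z,x,y)=-B(r(x,y),\tilde z),$$
and both hold.

Since $B(K,K)=0$, $h$ is additive in its first argument. So the first two terms of (P) sum to $-B(\tilde w,r(y,z))$. The other three sum to $B(\tilde w,r(y,z))$, because
$$r(x,y)+r(x+y,z)=r(y,z)+r(x,y+z).$$
Thus $(h,c)$ is a cocycle with trace $q$. By 3.2 it represents every category with this invariant. This completes the proof of the theorem. ∎

## 5 Normalization of the field theories

The trace in 3.3 is the quantity needed for the normalization problem of [Q, 5.3], so that calculation follows quickly. Let $G$ be finite abelian, and write $A$ multiplicatively. For a class $\kappa\in H^4(B^2_G;A)$, Quinn's invariant of a closed oriented 4-manifold is
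$$Z_X=\sum_{f\in[X,B^2_G]}\langle f^*\kappa,[X]\rangle\in R .$$
His normalization requires an inverse square root of $Z_{CP^2}Z_{\overline{CP}^2}$. Let $q=\operatorname{tr}\kappa$, and let $T=\{t: b(x,t)=1\text{ for all }x\}$.

**Proposition.** *We have $Z_{CP^2}=\sum_xq(x)$ and $Z_{\overline{CP}^2}=\sum_xq(x)^{-1}$. If $R$ is a domain, their product is $|G|\,|T|$ when $q$ is trivial on $T$, and $0$ otherwise.*

**Proof.** The first statement is the definition of the trace. The second is the usual Gauss sum calculation. A nontrivial character with values in a domain sums to zero, so
$$\sum_{t,x}q(x+t)q(x)^{-1}=\sum_tq(t)\sum_xb(x,t)=|G|\sum_{t\in T}q(t).$$
Finally, $q$ restricted to $T$ is itself a character. ∎

Suppose $G$ is cyclic of order $n$ with generator $g$, and $q(g)$ has order $\ell$. If $\ell$ is odd then $T$ is generated by $\ell g$, where $q=1$. If $\ell$ is even then $T$ is generated by $(\ell/2)g$, where $q=(-1)^{\ell/2}$. The product is therefore $n^2/\ell$ for odd $\ell$, is $2n^2/\ell$ when $4\mid\ell$, and is $0$ otherwise. These are the values in [Q, 5.3.1].
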